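\documentclass[journal,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ks}{K^\star_\mu}
\newcommand{\mean}[2]{\mathbb E_{#1}\left[#2\right]}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\proofin}[1]{\par\hfill{\normalfont\footnotesize
  \fbox{Proof in Appendix~\ref{#1}}}}

\begin{document}
\title{A Direct Proof that R\'enyi Contraction Coefficients\\
are Monotone in the Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vandenbroucque, Esposito and Gastpar proved that the Strong Data-Processing
Inequality (SDPI) constant of the R\'enyi Divergence, for a fixed channel and
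reference measure, is non-decreasing in the order $\alpha\in[1,\infty]$. We
give a short, direct proof. H\"older's inequality turns the SDPI into an
inequality between $L^q$-norms of positive parts, where $q$ is conjugate to
$\alpha$. Shifting the test function by a constant and integrating over the
shift raises $q$ to any larger exponent. The one-dimensional
Pr\'ekopa--Leindler inequality shows that nothing is lost in this step. The
proof needs no extremal distribution, optimality condition or intermediate
order, and it applies to general alphabets.
\end{abstract}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}\small
\centerline{\textbf{Summary}}
\textbf{Dual representation} (Prop.~\ref{prop:dual}): for
$\alpha\in(1,\infty]$ and $\lambda\in(0,1)$,
\[
\eta_\alpha(\mu,K)\le\lambda\iff
\|(Kh)_+\|_{\alpha'}^{\lambda}\,c^{1-\lambda}\le
\|(\lambda h+(1-\lambda)c)_+\|_{\alpha'}\quad\text{for all $h$ and $c>0$.}
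\]
\textbf{Monotonicity} (Thm.~\ref{thm:mono}):
$\eta_\alpha(\mu,K)\le\eta_\beta(\mu,K)$ for $1\le\alpha\le\beta\le\infty$.
\end{minipage}}
\end{center}

\section{Introduction}\noindent
A channel cannot increase the divergence between two probability measures, and
a Strong Data-Processing Inequality (SDPI) specifies a factor by which the
divergence must shrink. The best factor has been studied extensively for the KL
Divergence~\cite{AG} and for $\varphi$-Divergences~\cite{Raginsky}. R\'enyi
Divergences~\cite{vEH} give one such constant $\eta_\alpha(\mu,K)$ for each
order $\alpha$~\cite{JEG}, and one would like to compare them.

Vandenbroucque et al.~\cite[Theorem~1]{VEG} showed that $\eta_\alpha(\mu,K)$ is
non-decreasing on $[1,\infty]$. Their proof is indirect and has four stages.
Compactness provides a maximiser of an auxiliary functional, and a first-order
condition is derived for it. This condition yields a comparison between three
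orders $\alpha<\gamma<\beta$, valid for the single value
$\gamma=1+\alpha/\beta'$. Finally, the orders at which monotonicity fails are
shown to form an open set, and the comparison gives a contradiction on each of
its components. We know of no other proof. Yadav~\cite{Yadav} has since proved
monotonicity for Jeffreys--R\'enyi Divergences, but in the
distribution-independent setting, where binary inputs suffice.

The difficulty is that, for a fixed input, the SDPI at one order does not imply
the SDPI at another. We remove it by passing from densities to test functions.
Unlike a density, a test function can be shifted by any constant. The dual
inequality for one test function at a lower order then follows from the dual
inequalities for its shifts at a higher order.

\subsection{Contributions and Organisation}\noindent
Section~\ref{sec:background} fixes the notation. Section~\ref{sec:main} states
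the dual representation and explains how monotonicity follows by one
integration. These two steps are our contribution. They are proved in
Appendices~\ref{app:dual} and~\ref{app:mono}, using the inequalities of
H\"older, AM--GM and Pr\'ekopa--Leindler. The last is needed only on the real
line, and its short proof is recalled in Appendix~\ref{app:pl}. No result
of~\cite{VEG} is assumed.

For completeness, Appendix~\ref{app:convex} also proves the companion
statement~\cite[Theorem~2]{VEG} on the convexity of
$(\alpha-1)\eta_\alpha(\mu,K)$. That appendix shortens the method of~\cite{VEG}
rather than replacing it, and the proof of monotonicity does not use it.

\section{Background and Definitions}\label{sec:background}\noindent
The alphabets $\X$ and $\Y$ are finite, as in~\cite{VEG}, except in
Remark~\ref{rem:general}. We write $u_+\triangleq\max(u,0)$, and $p'$ for the
H\"older conjugate of $p\in[1,\infty]$.

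\subsection{Markov Kernels}\noindent
Fix a probability measure $\mu$ on $\X$ and a Markov kernel $K$ from $\X$ to
$\Y$, with output law $\mu K(y)\triangleq\sum_x\mu(x)K(y|x)$. Only measures
$\nu\ll\mu$ will matter, so we delete null symbols and assume that $\mu$ and
$\mu K$ have full support. Norms $\|\cdot\|_p$ and inner products are taken with
respect to $\mu$ for functions on $\X$, and with respect to $\mu K$ for
functions on $\Y$. The operators
\[
Kh(x)\triangleq\sum_yK(y|x)h(y),\qquad
\Ks f(y)\triangleq\sum_x\frac{\mu(x)K(y|x)}{\mu K(y)}f(x)
\]
fix constants and satisfy $\ip{f}{Kh}=\ip{\Ks f}{h}$. A \emph{density} is a
non-negative function with mean one. If $f=\frac{\dd\nu}{\dd\mu}$, then $\Ks f$
is the density $\frac{\dd(\nu K)}{\dd(\mu K)}$.

For $p\in[1,\infty]$, real $u$ and $w\ge0$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\ip{w}{u}\le\|w\|_{p'}\|u_+\|_p.
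\end{equation}
If $u_+\not\equiv0$, equality holds for some non-zero $w\ge0$, and hence for
its positive multiples. For $p<\infty$, take $w=u^{p-1}$ on $\{u>0\}$ and $w=0$
elsewhere. For $p=\infty$, take the indicator of a point where $u$ is largest.

\subsection{R\'enyi Divergences and SDPI Constants}\noindent
For $\nu\ll\mu$ with density $f$, the R\'enyi Divergence of order
$\alpha\in(1,\infty]$ is $D_\alpha(\nu\|\mu)\triangleq\alpha'\log\|f\|_\alpha$.
Its limit as $\alpha\downarrow1$ is the KL Divergence
$D_1(\nu\|\mu)\triangleq\mean{\mu}{f\log f}$. All of these are infinite when
$\nu\not\ll\mu$. The SDPI constant, or contraction coefficient, is
\[
\eta_\alpha(\mu,K)\triangleq\sup_{\nu:\,0<D_\alpha(\nu\|\mu)<\infty}
\frac{D_\alpha(\nu K\|\mu K)}{D_\alpha(\nu\|\mu)},
\]
with $\sup\emptyset\triangleq0$. For $\alpha\in(1,\infty]$ and $\lambda\ge0$,
these definitions say that
\begin{equation}\label{eq:primal}
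\eta_\alpha(\mu,K)\le\lambda\iff
\|\Ks f\|_\alpha\le\|f\|_\alpha^\lambda\quad\text{for every density }f.
\end{equation}
By Jensen's inequality the right-hand condition holds for $\lambda=1$, so
$\eta_\alpha(\mu,K)\le1$.

\section{Properties of the Contraction Coefficient}\label{sec:main}
\subsection{Dual Representation}\noindent
We begin by rewriting~\eqref{eq:primal} in terms of real-valued functions on the
output alphabet.

\begin{proposition}\label{prop:dual}
Let $\alpha\in(1,\infty]$, $q\triangleq\alpha'$ and $\lambda\in(0,1)$. Then
$\eta_\alpha(\mu,K)\le\lambda$ if and only if
\begin{equation}\label{eq:dual}
\|(Kh)_+\|_q^\lambda\;c^{1-\lambda}\le
\big\|\big(\lambda h+(1-\lambda)c\big)_+\big\|_q
\qquad\text{for all }h:\Y\to\R\text{ and }c>0.
\end{equation}
\proofin{app:dual}
\end{proposition}

\begin{remark}
Put $c=1$ and $h=1+g/q$ in~\eqref{eq:dual}, and take $q$-th powers. As
$q\to\infty$, the inequality becomes
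$\mean{\mu}{e^{Kg}}^\lambda\le\mean{\mu K}{e^{\lambda g}}$, the functional form
of the KL-SDPI due to Ahlswede and G\'acs~\cite{AG} (see also~\cite{LCCV}). For
R\'enyi Divergences, the closest statement we know is the two-function
characterisation of Moore and Esposito~\cite[Section~III]{ME}, which also comes
from H\"older's inequality. Norms of shifted positive parts are known to be dual
to R\'enyi constraints in the theory of risk measures~\cite{PS}.
\end{remark}

\subsection{Dependence on the Order}\noindent
Lowering the order raises its conjugate. The main theorem therefore amounts to
saying that~\eqref{eq:dual} remains true when $q$ is increased.

\begin{theorem}[{\cite[Theorem~1]{VEG}}]\label{thm:mono}
For every pair $(\mu,K)$ and all orders $1\le\alpha\le\beta\le\infty$, one has
$\eta_\alpha(\mu,K)\le\eta_\beta(\mu,K)$.
\proofin{app:mono}
\end{theorem}

The idea is as follows. For $r>q$, the function $w_+^r$ is a mixture of the
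shifted functions $(w-z)_+^q$ with $z>0$. Subtracting $e^s$ from $h$ and $e^t$
from $c$ in~\eqref{eq:dual} lowers the function on the right by
$\lambda e^s+(1-\lambda)e^t$, which is at least $e^{\lambda s+(1-\lambda)t}$.
The resulting family of inequalities is exactly the hypothesis of the
Pr\'ekopa--Leindler inequality, and the conclusion is~\eqref{eq:dual} with
exponent $r$.

\begin{remark}
Raising an exponent by integrating over shifts is a classical device. It is used
for stochastic dominance by Fishburn~\cite{Fishburn} and for eigenvalue moments
by Aizenman and Lieb~\cite{AL}. The use of Pr\'ekopa--Leindler in logarithmic
coordinates is familiar from convex geometry; see Ball~\cite{Ball}.
\end{remark}

Taking the supremum over $\mu$ shows that the distribution-independent constant
$\sup_\mu\eta_\alpha(\mu,K)$ is also non-decreasing on $[1,\infty]$. We close
with the companion statement mentioned in the introduction.

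\begin{theorem}[{\cite[Theorem~2]{VEG}}]\label{thm:convex}
For every pair $(\mu,K)$, the quantity $(\alpha-1)\eta_\alpha(\mu,K)$ is convex
in $\alpha\in(1,\infty)$.
\proofin{app:convex}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AG} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces
and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4,
pp.~925--939, 1976.
\bibitem{Raginsky} M.~Raginsky, ``Strong data processing inequalities and
$\Phi$-Sobolev inequalities for discrete channels,'' \emph{IEEE Trans. Inf.
Theory}, vol.~62, pp.~3355--3389, 2016.
\bibitem{vEH} T.~van Erven and P.~Harremo\"es, ``R\'enyi divergence and
Kullback--Leibler divergence,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
pp.~3797--3820, 2014.
\bibitem{JEG} L.~Jin, A.~R. Esposito, and M.~Gastpar, ``Properties of the strong
data processing constant for R\'enyi divergence,'' in \emph{Proc. IEEE ISIT},
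2024, pp.~3178--3183.
\bibitem{VEG} A.~Vandenbroucque, A.~R. Esposito, and M.~Gastpar, ``Contraction
of R\'enyi divergences for discrete channels,'' arXiv:2609.34570, 2026.
\bibitem{Yadav} A.~K. Yadav, ``On strong data processing coefficients for
Jeffreys--R\'enyi divergences,'' arXiv:2612.13851, 2026.
\bibitem{LCCV} J.~Liu, T.~A. Courtade, P.~Cuff, and S.~Verd\'u,
``Information-theoretic perspectives on Brascamp--Lieb inequality and its
reverse,'' arXiv:1702.06260, 2017.
\bibitem{ME} R.~H. Moore and A.~R. Esposito, ``Beyond hypercontractivity:
Stronger communication converses via R\'enyi contraction,'' arXiv:2610.13030,
2026.
\bibitem{PS} A.~Pichler and R.~Schlotter, ``Entropy based risk measures,''
arXiv:1801.07220, 2018.
\bibitem{Fishburn} P.~C. Fishburn, ``Continua of stochastic dominance relations
for bounded probability distributions,'' \emph{J. Math. Econom.}, vol.~3,
pp.~295--311, 1976.
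\bibitem{AL} M.~Aizenman and E.~H. Lieb, ``On semi-classical bounds for
eigenvalues of Schr\"odinger operators,'' \emph{Phys. Lett. A}, vol.~66,
pp.~427--429, 1978.
\bibitem{Ball} K.~Ball, ``Logarithmically concave functions and sections of
convex sets in $\R^n$,'' \emph{Studia Math.}, vol.~88, pp.~69--84, 1988.
\bibitem{Gardner} R.~J. Gardner, ``The Brunn--Minkowski inequality,''
\emph{Bull. Amer. Math. Soc.}, vol.~39, pp.~355--405, 2002.
\bibitem{Riesz} M.~Riesz, ``Sur les maxima des formes bilin\'eaires et sur les
fonctionnelles lin\'eaires,'' \emph{Acta Math.}, vol.~49, pp.~465--497, 1927.
\end{thebibliography}

\appendices
\section{The Pr\'ekopa--Leindler Inequality on the Line}\label{app:pl}\noindent
The following lemma and its proof are standard; see~\cite[Section~4]{Gardner}.

\begin{lemma}[Pr\'ekopa--Leindler]\label{lem:pl}
Let $\lambda\in(0,1)$, and let $F,G,H:\R\to[0,\infty)$ be continuous, integrable
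and vanishing at $\pm\infty$. If
$F(s)^\lambda G(t)^{1-\lambda}\le H(\lambda s+(1-\lambda)t)$ for all $s,t\in\R$,
then $\left(\int F\right)^\lambda\left(\int G\right)^{1-\lambda}\le\int H$.
\end{lemma}
\begin{proof}
We may assume $F,G\not\equiv0$ and, after rescaling the three functions,
$\max F=\max G=1$. For $\tau\in(0,1)$, the sets $A\triangleq\{F\ge\tau\}$ and
$B\triangleq\{G\ge\tau\}$ are compact and non-empty. The set $\{H\ge\tau\}$
contains both $\lambda A+(1-\lambda)\min B$ and $\lambda\max A+(1-\lambda)B$,
which share only one point. Its Lebesgue measure is thus at least
$\lambda|A|+(1-\lambda)|B|$. Integrating over $\tau\in(0,1)$ gives
$\int H\ge\lambda\int F+(1-\lambda)\int G$, and AM--GM finishes the proof.
\end{proof}

\section{Proofs for Section~\ref{sec:main}}
\subsection{Proof of Proposition~\ref{prop:dual}}\label{app:dual}\noindent
\textbf{``Only if'' direction.} Fix $h$ and $c>0$, and set
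$v\triangleq\lambda h+(1-\lambda)c$. We may assume $(Kh)_+\not\equiv0$. The
equality case of~\eqref{eq:holder} provides a density $f$ with
$\ip{f}{Kh}=\|f\|_\alpha\|(Kh)_+\|_q$. Then
\begin{align*}
\|f\|_\alpha^\lambda\,\|(Kh)_+\|_q^\lambda\,c^{1-\lambda}
&\le\lambda\ip{f}{Kh}+(1-\lambda)c&&\text{(AM--GM)}\\
&=\ip{\Ks f}{v}&&\text{($\Ks f$ is a density)}\\
&\le\|f\|_\alpha^\lambda\,\|v_+\|_q.
&&\text{(by \eqref{eq:holder} and \eqref{eq:primal})}
\end{align*}
Cancelling $\|f\|_\alpha^\lambda$ gives~\eqref{eq:dual}.

\noindent\textbf{``If'' direction.} Fix a density $f$. The equality case
of~\eqref{eq:holder} provides $v\ge0$ with
$\ip{\Ks f}{v}=\|\Ks f\|_\alpha\|v\|_q=1$. Define $h$ through
$v=\lambda h+(1-\lambda)$, so that $\ip{f}{Kh}=\ip{\Ks f}{h}=1$.
Using~\eqref{eq:holder}, and then~\eqref{eq:dual} with $c=1$,
\[
1=\ip{f}{Kh}^\lambda\le\|f\|_\alpha^\lambda\|(Kh)_+\|_q^\lambda
\le\|f\|_\alpha^\lambda\|v\|_q=\frac{\|f\|_\alpha^\lambda}{\|\Ks f\|_\alpha}.
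\]
By~\eqref{eq:primal}, $\eta_\alpha(\mu,K)\le\lambda$.\qed

\subsection{Proof of Theorem~\ref{thm:mono}}\label{app:mono}\noindent
Let $1<\alpha<\beta\le\infty$, and set $q\triangleq\beta'$ and
$r\triangleq\alpha'$, so that $1\le q<r<\infty$. There is nothing to prove if
$\eta_\beta(\mu,K)=1$. Otherwise, take any $\lambda\in(\eta_\beta(\mu,K),1)$. By
Proposition~\ref{prop:dual}, inequality~\eqref{eq:dual} holds with exponent $q$.
We show that it holds with exponent $r$.

For $w,s\in\R$, let $k(w,s)\triangleq e^{(r-q)s}(w-e^s)_+^q$. Then
\begin{equation}\label{eq:mixture}
\int_\R k(w,s)\,\dd s=C\,w_+^r,\qquad
C\triangleq\int_0^1z^{r-q-1}(1-z)^q\,\dd z\in(0,\infty).
\end{equation}
Indeed, both sides vanish for $w\le0$, and for $w>0$ one substitutes $e^s=wz$.

Fix $h:\Y\to\R$ and $c>0$, set $v\triangleq\lambda h+(1-\lambda)c$, and define
\[
F(s)\triangleq\mean{\mu}{k(Kh,s)},\qquad G(s)\triangleq k(c,s),\qquad
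H(s)\triangleq\mean{\mu K}{k(v,s)}.
\]
These functions are continuous, vanish for large $s$, and are $O(e^{(r-q)s})$ as
$s\to-\infty$. For all $s,t\in\R$,
\begin{equation}\label{eq:shift}
\|(Kh-e^s)_+\|_q^\lambda\,(c-e^t)_+^{1-\lambda}
\le\big\|\big(v-\lambda e^s-(1-\lambda)e^t\big)_+\big\|_q
\le\big\|\big(v-e^{\lambda s+(1-\lambda)t}\big)_+\big\|_q.
\end{equation}
The first inequality is trivial if $e^t\ge c$, and otherwise it
is~\eqref{eq:dual} applied to $h-e^s$ and $c-e^t$. The second follows from
AM--GM. Raising~\eqref{eq:shift} to the power $q$ and multiplying by
$e^{(r-q)(\lambda s+(1-\lambda)t)}$ gives
\[
F(s)^\lambda G(t)^{1-\lambda}\le H\big(\lambda s+(1-\lambda)t\big).
\]
Lemma~\ref{lem:pl} and~\eqref{eq:mixture} now yield
\[
\big(C\|(Kh)_+\|_r^r\big)^\lambda\,\big(Cc^r\big)^{1-\lambda}\le C\|v_+\|_r^r.
\]
The constant $C$ cancels, leaving~\eqref{eq:dual} with exponent $r$. Hence
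$\eta_\alpha(\mu,K)\le\lambda$ by Proposition~\ref{prop:dual}, and letting
$\lambda\downarrow\eta_\beta(\mu,K)$ proves the theorem for $\alpha>1$.

For order one, fix $\nu\ll\mu$ and let $\alpha\downarrow1$ in
\begin{equation}\label{eq:final}
D_\alpha(\nu K\|\mu K)\le\eta_\beta(\mu,K)\,D_\alpha(\nu\|\mu).
\end{equation}
This gives $\eta_1(\mu,K)\le\eta_\beta(\mu,K)$.\qed

\begin{remark}[General alphabets]\label{rem:general}
On arbitrary measurable spaces, let $\Ks f\triangleq\mathbb E[f(X)|Y]$, where
$X\sim\mu$ and $Y$ is the channel output, and take $h$ and $f$ bounded. The
proof of Theorem~\ref{thm:mono} uses equality in~\eqref{eq:holder} only for the
finite exponents $p=\beta'$ and $p=\alpha$, so every function it constructs is
bounded. It therefore gives~\eqref{eq:final} for $1\le\alpha<\beta$ and all
bounded densities. For a general density $f$, apply this to $f_m/\|f_m\|_1$ with
$f_m\triangleq\min(f,m)$. Since $f_m\uparrow f$ and $\Ks f_m\uparrow\Ks f$, both
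sides of~\eqref{eq:final} pass to the limit by monotone convergence. At
$\alpha=1$, the negative part of $t\log t$ is handled by bounded convergence.
Thus Theorem~\ref{thm:mono} holds on any alphabets.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:convex}}\label{app:convex}\noindent
The three orders and the estimates below are those of~\cite{VEG}, whose scheme
resembles Riesz's proof of his convexity theorem~\cite{Riesz}. We maximise over
the order and the density together, which replaces the separate optimality lemma
and the open-set argument by a single derivative.

Fix $1<\alpha<\beta<\infty$. For $p\in[\alpha,\beta]$, define $\lambda_p$ by
requiring that $(p-1)\lambda_p$ be affine in $p$ and that
$\lambda_p=\eta_p(\mu,K)$ at both endpoints. Being affine in $1/(p-1)$,
$\lambda_p$ is monotone. It therefore lies in $[0,1]$, and it is non-decreasing
by Theorem~\ref{thm:mono}. Set
\[
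R_p(f)\triangleq\frac{\|\Ks f\|_p}{\|f\|_p^{\lambda_p}\|f\|_1^{1-\lambda_p}},
\qquad M(p)\triangleq\max_{f\ge0,\ f\not\equiv0}R_p(f).
\]
By homogeneity the maximum may be taken over the compact set of densities, so it
is attained and $M$ is continuous. By~\eqref{eq:primal},
$M(\alpha)=M(\beta)=1$. It suffices to show $M\le1$, since then
$(p-1)\eta_p(\mu,K)$ lies below the chord $(p-1)\lambda_p$.

Suppose otherwise. Let $p\in(\alpha,\beta)$ be the smallest maximiser of $M$,
and let $f$ be a density with $R_p(f)=M(p)$. Choose $b\in(p,\beta)$ so close to
$p$ that $a\triangleq(p-1)b'$ lies in $(\alpha,p)$. Then
\begin{equation}\label{eq:strict}
M(b)M(a)^{p-1}<M(p)^p.
\end{equation}
Put $u\triangleq f^{a/b}$, $S\triangleq\mean{\mu}{u}$ and
$A\triangleq\mean{\mu}{f^a}=\ip{u}{f^{p-1}}$. Since $f+\varepsilon u\ge0$ for
small $|\varepsilon|$, the derivative of $\log R_p(f+\varepsilon u)$ vanishes at
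$\varepsilon=0$. Together with AM--GM, this gives
\[
\frac{\ip{\Ks u}{(\Ks f)^{p-1}}}{\|\Ks f\|_p^p}
=\lambda_p\frac{A}{\|f\|_p^p}+(1-\lambda_p)S
\ge\frac{A^{\lambda_p}S^{1-\lambda_p}}{\|f\|_p^{p\lambda_p}}.
\]
By H\"older's inequality and the definition of $M$,
\begin{equation}\label{eq:three}
M(p)^pA^{\lambda_p}S^{1-\lambda_p}\le\|\Ks u\|_b\|\Ks f\|_a^{p-1}
\le M(b)M(a)^{p-1}A^{\lambda_b/b+\lambda_a/b'}S^{1-\lambda_b}.
\end{equation}
As $p=\frac1{b'}a+\frac1bb$, the affinity of $(p-1)\lambda_p$ gives
$\lambda_b-\lambda_p=(a-1)\delta$, where
$\delta\triangleq\lambda_p-\lambda_a\ge0$. Hence~\eqref{eq:three} reads
\[
M(p)^p\big(A^{1-a/b}S^{a-1}\big)^\delta\le M(b)M(a)^{p-1}.
\]
Finally, log-convexity of $t\mapsto\mean{\mu}{f^t}$ at the points $a/b<1<a$
gives $A^{1-a/b}S^{a-1}\ge\mean{\mu}{f}^{a-a/b}=1$. This
contradicts~\eqref{eq:strict}.\qed

\end{document}
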